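# Very special divisors on real curves of arbitrary gonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A special divisor on a real curve is *very special* if it violates Huisman's form of Clifford's inequality. Monnier described such divisors on curves of gonality at most 4. We prove that on every real curve a very special divisor has odd degree on all real components, exceeds Huisman's bound by exactly one, has odd dimension and is primitive, and that the curve is separating. Monnier asked whether such a curve must also carry a very special pencil. We show that the answer is no, for every number $s\ge5$ of real components. The answer is yes if the complex gonality is at most 5, which is optimal, or if $g+1-s$ is a power of two.

## 1. Introduction

A *real curve* $X$ is a smooth, projective, geometrically integral curve over $\mathbb R$. Let $g$ be its genus and $s$ the number of components of $X(\mathbb R)$. The curve is *separating* if $X(\mathbb C)\setminus X(\mathbb R)$ is disconnected. For a divisor $D$ on $X$, let $\delta(D)$ be the number of components of $X(\mathbb R)$ on which $D$ has odd degree.

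Huisman [Hu] proved that if $s\ge g$, then every effective special divisor $D$ of degree $d$ satisfies
$$\dim|D|\le \tfrac12\,(d-\delta(D)).\tag{H}$$
An effective special divisor violating (H) is called *very special*. Its *index* is the integer $k\geq 0$ with $\dim|D|=\frac12(d-\delta(D))+k+1$. It is *primitive* if $|D|$ and $|K-D|$ are base point free. A *very special pencil* is a very special system with $\dim|D|=1$.

### Previous results

The strongest results known to us are due to Monnier [M1, M2, M3]. The main theorem of [M3] is the following.

> **Theorem** ([M3, Thm. 1.8]). Suppose that $X$ and $X_{\mathbb C}$ are both $n$-gonal with $2\le n\le4$, and let $D$ be very special. Then $X$ is separating and has a very special pencil. Moreover $D$ is primitive, has index $0$, and satisfies $\delta(D)=s$.

Monnier also proved these results.

* A very special divisor forces a very special pencil if $s\le4$ or $s\ge g-4$ [M3, Thms. 1.7 and 2.13].
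* The conclusions of the theorem above hold when $|D|$ is not birationally very ample [M2, M3].
* A very special system never has dimension 2 [M2]. In dimension 3 it has index $0$ and $\delta=s$ [M3, Prop. 3.1].
* In general the index is at most $(\dim|D|-1)/2$ [M1]. If the gonality is at least 5, then $\dim|D|\le \frac d2-\frac{s+1}4$ [M3, Thm. 1.9].

After [M3, Thm. 4.1] he asks whether *every* real curve with a very special divisor has a very special pencil. He notes that a positive answer would confine very special divisors to separating curves.

### New results

Our main theorem removes the gonality hypothesis from every conclusion of Monnier's theorem except the existence of a pencil.

**Theorem A.** *Let $D$ be a very special divisor of degree $d$ on any real curve $X$. Then:*

1. *$X$ is separating and $\delta(D)=s$;*
2. *$D$ has index $0$, that is, $\dim|D|=\frac12(d-s)+1$;*
3. *$\dim|D|$ is odd;*
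4. *$D$ is primitive.*

*In particular, (H) holds for every effective special divisor on a non-separating curve.*

The identity in (2) replaces the inequalities of [M3, Thm. 1.9]. Every odd dimension occurs, for every even $s\ge 2$ [M2, §4].

The remaining conclusion fails in general, so Monnier's question has a negative answer. A *pseudo-line* is a real component that is not null-homologous in real projective space.

**Theorem B.** *For every $s\ge5$ there is a smooth real curve $X\subset\mathbb P^3$ of degree $s+4$ and genus $s+5$, whose real locus consists of $s$ pseudo-lines, such that the plane sections are very special and $X$ has no very special pencil. For $s=5$, both $X$ and $X_{\mathbb C}$ are $6$-gonal.*

Thus Monnier's bounds $s\le4$ and $s\ge g-4$ are both sharp. His gonality bound can be raised by exactly one, and no assumption on the real gonality is needed.

**Theorem C.** *If $X$ has a very special divisor and $X_{\mathbb C}$ has gonality at most $5$, then $X$ has a very special pencil.*

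Finally, there is a numerical criterion valid in every gonality.

**Theorem D.** *Let $D$ be very special with $\dim|D|=r$. If $\binom{g-s-1}{r-1}$ is odd, then $|D-Z|$ is a very special pencil for some effective divisor $Z$ on $X$. This applies to every very special divisor when $g+1-s$ is a power of $2$.*

The proof of Theorem A is topological. Huisman's argument imposes a real zero on a component where $D$ has even degree, and obtains a second zero for free. We obtain a similar gain from each crosscap and each handle of the surface $X(\mathbb C)/\mathrm{conj}$, by moving the imposed zeros around loops and computing a Stiefel–Whitney class. Obstructions of this kind go back to Hopf and Stiefel, and are familiar from the study of $k$-regular maps [CH].

## 2. Notation

Line bundles are written additively and are defined over $\mathbb R$ unless stated otherwise. A line bundle $L$ has odd degree on a component $C$ of $X(\mathbb R)$ exactly when the real line bundle $L(\mathbb R)|_C$ is non-orientable; see [GH]. In particular $\delta(K)=0$ and $\delta(K-L)=\delta(L)$. Put
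$$e(L)=\tfrac12(\deg L-\delta(L))\in\mathbb Z .$$
A section of $L$ vanishes somewhere on each odd component. Hence
$$h^0(L)>0\ \Longrightarrow\ e(L)\ge0.\tag{1}$$
We also have
$$e(L)+e(K-L)=g-1-\delta(L).\tag{2}$$
In this notation, $L$ is very special if and only if
$$h^0(L)>0,\qquad h^1(L)>0,\qquad h^0(L)\ge e(L)+2 .$$
By Riemann–Roch, $h^0(L)-e(L)=h^0(K-L)-e(K-L)$. So $L$ is very special if and only if $K-L$ is.

Call an effective divisor $Z$ on $X$ *even* if it has even degree on every real component. Such a divisor has even degree, say $2n$, and
$$e(L-Z)=e(L)-n.\tag{3}$$

Let $X_N$ be the $N$-th symmetric power of $X$. The compact manifold $X_N(\mathbb R)$ parametrizes effective real divisors of degree $N$. It carries the tautological real vector bundle $E$ of rank $N$ associated with $L$, whose fibres are
$$E_Z=H^0(Z,L|_Z).$$
Restriction of sections is a bundle map from the trivial bundle with fibre $H^0(L)$ to $E$. Its kernel at $Z$ is $H^0(L-Z)$. If $Z'$ and $Z''$ have disjoint supports, then $E_{Z'+Z''}=E_{Z'}\oplus E_{Z''}$, and this decomposition is continuous in families.

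Cohomology of topological spaces has coefficients in $\mathbb F_2$ unless stated otherwise.

## 3. Proof of Theorem A

Fix a line bundle $L$.

**Definition.** A *test family of size $n$* is a continuous map $t\mapsto Z_t$ from the torus $T^n=(S^1)^n$ to $X_{2n}(\mathbb R)$ such that:

* every $Z_t$ is even;
* the pull-back of $E$ to $T^n$ has $w_n\neq0$.

Its *support* is the union of the supports of the $Z_t$ in $X(\mathbb C)$.

**Lemma 3.1.** *If there is a test family of size $n>e(L)$, then $h^0(L)\le n$.*

*Proof.* By (1) and (3), $H^0(L-Z_t)=0$ for all $t$. So over $T^n$ the bundle $E$ has a trivial subbundle of rank $h^0(L)$. The quotient has rank $2n-h^0(L)$ and the same Stiefel–Whitney classes as $E$. Since $w_n\ne0$, this rank is at least $n$. ∎

**Lemma 3.2.** *The sum of two test families of sizes $n'$ and $n''$ with disjoint supports is a test family of size $n'+n''$.*

*Proof.* Over $T^{n'}\times T^{n''}$, the bundle $E$ is the external direct sum of the two given bundles. By the Whitney formula, $w_{n'+n''}=w_{n'}\times w_{n''}\neq0$. ∎

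We now construct three kinds of test families. Let $\Sigma=X(\mathbb C)/\mathrm{conj}$. This is a compact connected surface with $s$ boundary circles and Euler characteristic $1-g$. Conjugation reverses orientation, so $X(\mathbb C)\setminus X(\mathbb R)$ is the orientation double cover of the interior of $\Sigma$.

**(a) Even components (size 1).** Let $C$ be a real component on which $L$ has even degree. Fix $P_0\in C$ and put $Z_P=P_0+P$ for $P\in C$. The exact sequences
$$0\to L(-P_0)|_P\to E_{Z_P}\to L|_{P_0}\to0$$
form an exact sequence of real bundles over $C$. The quotient is trivial. The subbundle is non-orientable, because $L(-P_0)$ has odd degree on $C$. So $w_1(E)\ne0$. The support of this family is $C$.

**(b) Crosscaps (size 1).** Let $c$ be a one-sided simple closed curve in the interior of $\Sigma$. Each point of $c$ is a divisor $Z=Q+\bar Q$ without real points.

The fibre $E_Z$ consists of the pairs $(v,\bar v)\in L_Q\oplus L_{\bar Q}$. Its projections to the complex lines $L_Q$ and $L_{\bar Q}$ are real isomorphisms. They induce opposite orientations on $E_Z$, because $v\mapsto\bar v$ is antilinear.

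One circuit of $c$ lifts to a path from $Q$ to $\bar Q$. It therefore reverses the orientation of $E_Z$, and $w_1(E)\ne0$. The support is the preimage of $c$.

**(c) Handles (size 2).** Suppose that $X$ is separating, and let $X^+$ be one component of $X(\mathbb C)\setminus X(\mathbb R)$. Let $\alpha,\beta\subset X^+$ be smooth simple closed curves meeting transversally in one point. For $(p,q)\in\alpha\times\beta$ put
$$Z_{p,q}=p+q+\bar p+\bar q .$$
Then $E$ is the real bundle underlying the complex rank 2 bundle $G$ with fibres $H^0(p+q,L_{\mathbb C}|_{p+q})$.

Let $\Delta\subset X(\mathbb C)^2$ be the diagonal. Over $\alpha\times\beta$ there is an exact sequence
$$0\to \mathrm{pr}_2^*L_{\mathbb C}\otimes\mathcal O(-\Delta)\to G\to \mathrm{pr}_1^*L_{\mathbb C}\to0 .$$
Complex line bundles on a circle are trivial, so
$$\langle c_1(G),[\alpha\times\beta]\rangle=-\Delta\cdot(\alpha\times\beta)=\pm1 .$$
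Since $w_2(E)$ is the reduction of $c_1(G)$ modulo 2, it is nonzero. The support is $\alpha\cup\beta\cup\bar\alpha\cup\bar\beta$.

**Proposition 3.3.** *Let $1\le n\le g+1-\delta(L)$. If $X$ is separating and $\delta(L)=s$, assume also that $n$ is even. Then there is a test family of size $n$.*

*Proof.* There are $s-\delta(L)$ families of type (a).

If $X$ is not separating, then $\Sigma$ is a sphere with $s$ holes and $g+1-s\ge1$ crosscaps. This gives $g+1-s$ disjoint families of type (b).

If $X$ is separating, then $X^+$ has genus $(g+1-s)/2$. This gives $(g+1-s)/2$ disjoint families of type (c).

In both cases we have test families of sizes 1 or 2, with pairwise disjoint supports and total size $g+1-\delta(L)$. Unless $X$ is separating and $\delta(L)=s$, at least one has size 1, and then every positive integer up to the total is the size of a subcollection. In the remaining case every even positive integer up to the total is. Apply Lemma 3.2. ∎

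*Proof of Theorem A.* Let $L=\mathcal O(D)$ and $e=e(L)$. Both $L$ and $K-L$ have sections. By (1) and (2),
$$e\geq0\qquad\text{and}\qquad e+2\le g+1-\delta(L).$$

Since $h^0(L)\ge e+2$, Lemma 3.1 shows that there is no test family of size $e+1$. By Proposition 3.3, $X$ is separating, $\delta(L)=s$, and $e$ is even.

The same proposition now gives a test family of size $e+2$. Hence $h^0(L)=e+2$. This proves statements 1–3.

Suppose that a closed point $P$ is a base point of $L$. Then $L-P$ is special and $h^0(L-P)=e+2$.

* If $P$ is real, then $e(L-P)=e$ and $\delta(L-P)=s-1$. This contradicts statement 1 for $L-P$.
* If $P$ is not real, then $e(L-P)=e-1$. This contradicts statement 2 for $L-P$.

So $L$ is base point free. The same applies to the very special bundle $K-L$. ∎

**Corollary 3.4.** *Let $X\subset\mathbb P^r$ be a non-degenerate real curve of degree $d$ and genus $g>d-r$. Then $X$ has at most $d-2r+2$ pseudo-lines. If it has more than $d-2r$, then $r$ is odd, $X$ is separating and linearly normal, and all its real components are pseudo-lines.*

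*Proof.* The hyperplane class $H$ is special by Riemann–Roch, and $\delta(H)$ is the number of pseudo-lines. If $\delta(H)>d-2r$, then $e(H)+1\le r\le\dim|H|$. So $H$ is very special, and Theorem A applies and gives equality throughout. ∎

By Theorem A, a very special pencil has degree $s$, and each of its real members consists of one point on each real component.

## 4. Proof of Theorem B

We prove the following statement by induction on $s\geq5$.

> $(*_s)$ There is a smooth non-degenerate real curve $X\subset\mathbb P^3$ of degree $s+4$ and genus $s+5$ such that:
> * $X(\mathbb R)$ consists of $s$ pseudo-lines;
> * the normal bundle satisfies $H^1(N_X)=0$;
> * $h^0(P_1+\dots+P_s)=1$ for every choice of one point $P_i$ on each real component.

For such a curve, $L=\mathcal O_X(1)$ has $\chi(L)=0$, $h^0(L)\ge4$ and $e(L)=2$. So $L$ is very special. The last condition excludes very special pencils.

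### 4.1. The case $s=5$

Start with the quadric $x_0^2=x_1^2+x_2^2+x_3^2$. Conjugation exchanges the classes $a,b$ of its two rulings. Its real points are Zariski dense, so blowing up five general real points gives a smooth real cubic surface $S\subset\mathbb P^3$. The exceptional curves $E_1,\dots,E_5$ are disjoint real lines, and the plane class is $H=2a+2b-\sum E_i$.

The classes
$$T=2a+b-\sum E_i,\qquad \bar T=a+2b-\sum E_i$$
have square $-1$ and degree $1$. They are therefore represented by two conjugate lines. Since $T\cdot\bar T=0$, these lines are disjoint, so they have no real points. Moreover
$$E_1+\dots+E_5+2T+2\bar T\ \sim\ 6a+6b-3\sum E_i=3H .$$

This divisor is cut out on $S$ by a real cubic form. On the compact surface $S(\mathbb R)$, that form vanishes exactly along the five circles $E_i(\mathbb R)$, and it does so transversally.

Take a small general real perturbation of the form. By Bertini's theorem it cuts out a smooth complete intersection $X$ of two cubics. By transversality, $X(\mathbb R)$ is isotopic to $\bigcup E_i(\mathbb R)$, so it consists of five pseudo-lines.

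The curve $X$ has degree 9 and $K=\mathcal O_X(2)$, so $g=10$. Its normal bundle is $\mathcal O_X(3)^{\oplus2}$, so $H^1(N_X)=0$.

It is classical that $X_{\mathbb C}$ has no pencil of degree at most 5 (compare [ELMS]). We recall the argument. No four points of $X$ are collinear, since their line would lie on both cubics. Take five distinct points of $X$ and single out one of them, $P$. Each line through $P$ contains at most two of the other four. So these four can be split into two pairs, neither collinear with $P$. Hence some union of two planes contains the four points and misses $P$.

Thus any five or fewer distinct points impose independent conditions on $|K|$. By Riemann–Roch their sum has $h^0=1$. This proves $(*_5)$ and shows that $X_{\mathbb C}$ has gonality at least 6.

Finally, the base point free real pencil $|H-E_1|$ on $S$ has degree $3H\cdot(H-E_1)=6$ on $X$. So $X$ and $X_{\mathbb C}$ are both 6-gonal.

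### 4.2. The induction step

Let $X$ satisfy $(*_s)$. We attach a secant line and smooth the union, following the method of [Se, HH].

A general secant line meets $X_{\mathbb C}$ in exactly two reduced points. The set of pairs $(Q,\bar Q)$ is a totally real surface in $X(\mathbb C)^2$, so it is Zariski dense. Hence there is a real line $\ell$ meeting $X$ exactly in two reduced non-real points $Q,\bar Q$.

The nodal curve $Y=X\cup\ell$ has degree $s+5$ and arithmetic genus $s+6$. Its real locus consists of $s+1$ disjoint pseudo-lines and contains no node.

*Smoothing.* We use the following standard facts [HH]. Let $T^1_Y$ be the sheaf of first-order deformations of the nodes.

* There is a surjection $N_Y\to T_Y^1$. For $W=X$ or $W=\ell$ it induces an exact sequence $0\to N_W\to N_Y|_W\to T^1_Y\to0$.
* If $H^1(N_Y)=0$ and $H^0(N_Y)\to H^0(T_Y^1)$ is onto, then the Hilbert scheme $\mathcal H$ is smooth at $[Y]$, and the general member of its component through $[Y]$ is a smooth curve.

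Let $N'=\ker(N_Y\to T^1_Y)$. Then
$$0\to N_Y|_\ell(-Q-\bar Q)\to N'\to N_X\to0$$
is exact. The first term contains $N_\ell(-2)=\mathcal O_\ell(-1)^{\oplus2}$ with torsion quotient, so its $H^1$ vanishes. Thus $H^1(N')=0$, which gives both hypotheses of the second fact.

Since $[Y]$ is a smooth real point of $\mathcal H$, any small neighbourhood $U$ of it in $\mathcal H(\mathbb R)$ is Zariski dense in its component. So $U$ contains a smooth real curve $X'$. For $U$ small, semicontinuity shows that $X'$ is geometrically connected and non-degenerate, with $H^1(N_{X'})=0$.

The universal curve is smooth over $\mathcal H$ along $Y(\mathbb R)$. For $U$ small, its real locus therefore maps to $U$ by a proper submersion. By Ehresmann's theorem, $X'(\mathbb R)$ consists of $s+1$ pseudo-lines.

*Absence of pencils.* Let $G=P_1+\dots+P_s+P$ have one point on each component of $Y(\mathbb R)$, with $P\in\ell$. A section of $\mathcal O_Y(G)$ is a pair of rational functions on $X$ and $\ell$ that agree at $Q$ and $\bar Q$.

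The function on $X$ is constant, by $(*_s)$. The function on $\ell$ has at most one simple pole and takes the same value at $Q$ and $\bar Q$, so it is constant too. Hence $h^0(Y,\mathcal O_Y(G))=1$.

The divisors $G$ form a compact set and lie in the smooth locus of $Y$. By upper semicontinuity, if $U$ is small enough, then $h^0(X',\mathcal O(G'))=1$ for every $G'$ with one point on each component of $X'(\mathbb R)$. So $X'$ satisfies $(*_{s+1})$. ∎

## 5. Proof of Theorem C

Suppose that $X$ has a very special divisor but no very special pencil. By Theorem A, every very special $L$ satisfies
$$h^0(L)=e(L)+2,\qquad \deg L=s+2e(L),\qquad e(L)\ge2\text{ and even}.$$
Applying this to $L$ and $K-L$ and using (2), we obtain
$$g\ge s+5.\tag{4}$$

### Step 1. Every very special $L$ is birationally very ample

This follows from [M2, Thm. 4.1]. Theorem A gives a short proof.

Suppose that the map $\pi:X\to Y$ to the normalization of $\varphi_L(X)$ has degree $t\ge2$. Write $L=\pi^*M$ with $h^0(M)=h^0(L)=e+2$, where $e=e(L)$.

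Each real component of $X$ is odd for $L$. It therefore maps with odd degree onto a component of $Y(\mathbb R)$ that is odd for $M$. Hence $\delta(M)\ge s/t$ and $e(M)\le e/t<e$.

Thus $h^0(M)>e(M)+2$, and $M$ is non-special by Theorem A. Riemann–Roch and Harnack's inequality give
$$e+2=2e(M)+\delta(M)+1-g(Y)\le 2e(M)+2\le 2e/t+2 .$$
So $t=2$ and $\delta(M)=g(Y)+1=s/2$.

A divisor with one point on each of the $g(Y)+1$ real components of $Y$ has $h^0\ge2$. Its pull-back to $X$ has degree $s$, $\delta=s$ and $h^0\ge2$, and it is special by (4). It is therefore a very special pencil, a contradiction.

### Step 2. Choice of $L$

Let $f:X_{\mathbb C}\to\mathbb P^1_{\mathbb C}$ have minimal degree $n$, so $2\le n\le5$. Put $A=f^*\mathcal O(1)$; then $h^0(A)=2$. Define
$$\rho(L)=h^0(L)-h^0(L_{\mathbb C}-A).$$
This is the number of conditions that any fibre of $f$ imposes on $|L_{\mathbb C}|$. By Step 1, $\rho(L)\ge2$ for every very special $L$.

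The base point free pencil trick gives $h^0(L+A)-h^0(L)\ge\rho(L)$. By Riemann–Roch the left side equals $n-\rho(K-L)$. Hence
$$\rho(L)+\rho(K-L)\le n\le 5 .$$
So $n\in\{4,5\}$, and some very special $L$ has $\rho(L)=2$. Choose such an $L$ of least degree, and put $e=e(L)$.

For effective $Z$ we have $\rho(L-Z)\le\rho(L)$, as one sees from a fibre disjoint from $Z$. By minimality,
$$L-Z\text{ is not very special for any effective real }Z\neq0.\tag{5}$$

### Step 3. The case $\bar A\cong A$

Since $X(\mathbb R)\ne\emptyset$, we may take $A$ and $f$ to be defined over $\mathbb R$.

The bundle $L-A$ is special and has $h^0=e$. As $\delta(L)=s$, we have $e(L-A)=e-e(A)$. By (5), $e\le e-e(A)+1$, so $e(A)\le1$.

On the other hand, $A$ is a special pencil that is not very special, so $e(A)\ge1$. Thus $\delta(A)=n-2$.

We now count singular points on a ruled surface, adapting the count on a quadric in [M3, Prop. 3.2]. Let $\mathcal E\subset f_*L$ be the sum of the summands of non-negative degree. It has rank $\rho(L)=2$ and $h^0(\mathcal E)=e+2$, so it has degree $e$.

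Since $L$ is base point free, $f^*\mathcal E\to L$ is onto. It defines a real morphism $\psi:X\to S=\mathbb P(\mathcal E)$. The map $\varphi_L$ factors through $\psi$, so $\psi$ is birational onto its image $\Gamma$.

Let $H$ and $F$ be the tautological and fibre classes on $S$. Then $\psi^*H=L$, $\psi^*F=A$, $H^2=e$, and $K_S=-2H+(e-2)F$. It follows that
$$\Gamma\sim nH+bF,\qquad b=s-(n-2)e .$$
By adjunction,
$$p_a(\Gamma)=\binom n2e+(n-1)(b-1)=\begin{cases}3s-3,&n=4,\\4s-2e-4,&n=5.\end{cases}$$

Since $e$ is even, $S(\mathbb R)$ is a torus. Let $C$ and $C'$ be real components of $X$ on which $A$ has odd and even degree, respectively. The loops $\psi|_C$ and $\psi|_{C'}$ have nonzero classes in $H_1(S(\mathbb R);\mathbb F_2)$, because $L$ is odd on both. Their classes are distinct, because $A$ distinguishes them. On a torus, two distinct nonzero classes modulo 2 have intersection number 1. So the two loops meet.

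There are $(n-2)(s-n+2)$ such pairs $(C,C')$. A point of $\Gamma$ with $m$ branches contributes at least $\binom m2$ to $p_a(\Gamma)-g$. Therefore
$$g\le p_a(\Gamma)-(n-2)(s-n+2)=\begin{cases}s+1,&n=4,\\ s+5-2e,&n=5.\end{cases}$$
Both cases contradict (4).

### Step 4. The case $\bar A\not\cong A$

The class $A+\bar A$ is represented by an even real divisor of degree $2n$, namely a fibre of $f$ plus its conjugate. So
$$e(L-A-\bar A)=e-n\le e-4 .$$
Disjoint members of $|A|$ and $|\bar A|$ each impose two conditions on $|L_{\mathbb C}|$. Hence $h^0(L-A-\bar A)\ge e-2$. If $e\ge4$, then $L-A-\bar A$ is very special, contrary to (5). So $e=2$.

Now $\varphi_L$ maps $X$ birationally onto a non-degenerate curve of degree $s+4>4$ in $\mathbb P^3$. Take bases $\sigma_0,\sigma_1$ of $H^0(A)$ and $\tau_0,\tau_1$ of $H^0(L_{\mathbb C}-A)$. The linear forms $z_{ij}=\sigma_i\tau_j$ give a quadric
$$\mathcal Q:\ z_{00}z_{11}=z_{01}z_{10}$$
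containing the curve.

By the pencil trick, the relations among the $z_{ij}$ form the space $H^0(L_{\mathbb C}-2A)$, which has dimension at most 1. If this space is zero, $\mathcal Q$ is smooth. Otherwise we may take $\tau_j=\sigma_j\tau$, and $\mathcal Q$ is a cone of rank 3. In either case $f$ is induced by a ruling of $\mathcal Q$.

The curve has degree greater than 4, so it lies on no other quadric. Hence $\mathcal Q$ is real. Since $\bar A\not\cong A$, conjugation does not preserve the ruling inducing $f$. So $\mathcal Q$ is smooth, its two rulings induce $A$ and $\bar A$, and $L\cong A+\bar A$.

This gives $\delta(L)=0$, whereas $\delta(L)=s>0$. This contradiction completes the proof. ∎

## 6. Proof of Theorem D

Let $L=\mathcal O(D)$, $e=e(L)=r-1$ and $m=g-1-s$. By Theorem A, $X$ is separating, $\delta(L)=s$, and $e$ and $m$ are even. By (2), $0\le e\le m$. If $e=0$ we take $Z=0$, so assume $e\ge2$.

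Let $B\subset X_{2e}(\mathbb R)$ be the set of even divisors. It is open and closed, so it is a closed manifold of dimension $2e$. It suffices to find $Z\in B$ with $h^0(L-Z)\ge2$, because $L-Z$ is special and $e(L-Z)=0$.

We use the Thom–Porteous formula modulo 2 [Th] in the following form. If a map from a trivial real bundle of rank $a$ to a real bundle $E$ of rank $b$ has kernel of dimension at most 1 everywhere, then
$$w_j(E)^2+w_{j-1}(E)\,w_{j+1}(E)=0\qquad\text{for } j=b-a+2 .$$
For the restriction map $H^0(L)\to E$ over $B$ we have $a=e+2$, $b=2e$ and $j=e$. So it is enough to prove
$$\big\langle w_e(E)^2+w_{e-1}(E)\,w_{e+1}(E),\,[B]\big\rangle\equiv\binom me \pmod 2.\tag{6}$$

**Lemma 6.1.** *The bundle $E|_B$ is orientable.*

*Proof.* Choose a half $X^+$, and orient $X(\mathbb R)$ as its boundary. For reduced $Z\in B$, the fibre $E_Z$ is a direct sum of even-dimensional spaces of two kinds, which we orient separately.

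* For each $Q\in Z\cap X^+$ there is a summand $L_Q$. Give it the complex orientation.
* For each real component $C$ there is a summand $\bigoplus_{P\in Z\cap C}L(\mathbb R)_P$. Cut $C$ at a point outside $Z$, and list the points of $Z\cap C$ in order as $P_1,\dots,P_{2k}$. Choose a nowhere vanishing continuous section $v$ of $L(\mathbb R)$ on the cut circle. Use the basis $v(P_1),\dots,v(P_{2k})$.

The second orientation does not depend on $v$, since $2k$ is even. Because $L$ is odd on $C$, moving the cut past $P_1$ replaces the basis by $v(P_2),\dots,v(P_{2k}),-v(P_1)$. This has the same orientation. So we have a well-defined continuous orientation over the reduced divisors.

Now consider a divisor whose only multiple point is a real double point. Near that point choose a real local coordinate $z$ with $X^+=\{\operatorname{Im}z>0\}$, and a real local frame $v$ of $L$. The corresponding rank 2 summand of $E$ has the continuous frame $(v,zv)$.

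If the double point splits into real points $z_1<z_2$, this frame is positive because $z_2-z_1>0$. If it splits into $z_0,\bar z_0$ with $\operatorname{Im}z_0>0$, the frame is positive because $(1,z_0)$ is a positive real basis of $\mathbb C$. So the orientation extends across such divisors.

The remaining divisors form a closed semialgebraic subset of codimension at least 2, which does not affect orientability. ∎

Fix $P_0\in X(\mathbb R)$. Let $u:X_{2e}\to\operatorname{Pic}^{2e}$ be the Abel–Jacobi map. Let $\mathcal P$ be the real Poincaré bundle on $X\times\operatorname{Pic}^{2e}$ that is trivial along $P_0$. The universal divisor $\mathcal Z\subset X\times X_{2e}$ satisfies
$$\mathcal O(\mathcal Z)=(1\times u)^*\mathcal P\otimes \mathrm{pr}_2^*\,\xi,\qquad \xi=\mathcal O(\mathcal Z)|_{P_0\times X_{2e}} .$$

Push forward the sequence $0\to L(-\mathcal Z)\to L\to L|_{\mathcal Z}\to0$ to $X_{2e}$, and restrict to real points. In the real K-theory of $B$ this gives
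$$[E]=\chi(L)+\xi^{-1}\otimes u^*\Phi,\qquad \Phi=-\big[R\,\mathrm{pr}_{2*}(L\otimes\mathcal P^{-1})\big].$$
Here $\Phi$ is a virtual bundle on $\operatorname{Pic}^{2e}(\mathbb R)$. Since $L-Z$ has degree $s$, the rank of $\Phi$ is $g-1-s=m$.

Put $x=w_1(\xi)$ and $f_i=u^*w_i(\Phi)$. The formula for twisting by a line bundle gives
$$w(E)=\sum_{i\ge0}f_i\,(1+x)^{m-i}.\tag{7}$$

The space $\operatorname{Pic}^{2e}(\mathbb R)$ is a disjoint union of tori. On a torus, $Sq^1$ vanishes and every class of positive degree has square zero. So
$$Sq^1f_i=0,\qquad f_i^2=0\quad(i>0).$$

Since $m$ is even, (7) and Lemma 6.1 give $f_1=w_1(E)=0$. Wu's formula $Sq^1f_{2i}=f_1f_{2i}+f_{2i+1}$ then shows that $f_i=0$ for all odd $i$. By (7), $w(E)$ has no terms of odd degree. In particular $w_{e-1}(E)=0$.

Squaring (7) gives $w(E)^2=(1+x^2)^m$. Hence
$$w_e(E)^2=\binom me x^{2e}.$$

For any point $P$ on the real component of $P_0$, the class $x$ is dual to the hypersurface $\{Z\in B: Z\ge P\}$. Take $2e$ distinct points on that component. The corresponding hypersurfaces meet transversally in a single divisor, the sum of these points, which lies in $B$. So $\langle x^{2e},[B]\rangle=1$. This proves (6), and with it the first assertion of Theorem D.

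Finally, suppose that $g+1-s=2^k$. Then $m=2^k-2$. By Lucas's theorem, $\binom me$ is odd for every even $e$ with $0\le e\le m$. ∎

**Remark.** Put $\kappa=g+1-s$. If $\kappa$ is odd, $X$ is not separating, so it has no very special divisors. If $\kappa$ is a power of two, Monnier's question has a positive answer. For $\kappa=6$ the answer is negative for every $s\ge5$. We do not settle the question for each remaining value of $\kappa$ separately; the first is $\kappa=10$.
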